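\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sn}{\mathbb S}
\newcommand{\Av}{\mathbb E_*}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\title[Total-curvature bounds for complete submanifolds]{Sharp total-curvature bounds for complete submanifolds, with a remainder term in the minimal case}
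\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $i:M^n\to\R^{n+p}$, $n\ge3$, be a complete noncompact immersion with
$\int_M|A|^n\dd\mu<\infty$. For minimal $i$, Zhou bounded this integral from
below by a weighted sum of the number of ends and the mod-two Betti numbers.
We remove minimality, at the price of a mean-curvature term with optimal
coefficient, and replace Betti numbers by handle numbers. Nothing is assumed
about the ends. Equality holds only for planes and catenoids. For minimal
immersions we also obtain a remainder term, which shows that none of Zhou's
higher Betti-number coefficients is individually optimal.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Consider a smooth complete connected noncompact immersion
$i:M^n\to\R^{n+p}$ without boundary, where $n\ge3$ and $p\ge1$. Write $A$ for
its second fundamental form, $H=\tr A$ for its mean curvature vector, and
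$\mathring A$ for the trace-free part of $A$. The total curvature
\[
 E=\int_M|A|^n\dd\mu
\]
is invariant under dilations. When $H=0$ and $E<\infty$, Anderson
\cite{Anderson} proved that $M$ has finitely many ends, all asymptotically
planar, and that $M$ is flat if $E$ is small. Further gap theorems are due to
Ni \cite{Ni} and Seo \cite{Seo}.

Chern and Lashof \cite{CL} bounded the topology of a closed submanifold by
averaging the Morse inequalities over all height functions; see \cite{vG} for
a noncompact theory. Zhou \cite{Zhou} recently combined this method with
Anderson's description of the ends. His bound for minimal immersions is
attained by the catenoid, and he left open whether its individual higher
Betti-number coefficients are optimal. Without minimality, Zhang \cite{Zhang}
proved by spectral methods that there are at most $1+C_nE$ ends, with $C_n$
not explicit. He also bounded the ordinary Betti numbers, but only when the
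ends are $C^2$-asymptotically planar graphs. Here we treat all complete
immersions with $E<\infty$, and then return to Zhou's question.

Let $e$ be the number of ends of $M$. For compact $K\subset M$, let $h_k(K)$ be
the least number of $k$-handles in a handle decomposition of a compact
connected smooth domain containing $K$. Put $h_k=\sup_Kh_k(K)$. Any finite
family of cycles or loops lies in a compact set. Hence
\[
 h_k\ge b_k(M;\mathbb F)\quad\text{for every field }\mathbb F,
\]
and a finitely generated $\pi_1(M)$ can be generated by $h_1$ elements. With
the constants
\[
 \gamma_n=\frac{[n(n-1)]^{n/2}}{n-1}\Vol(\Sn^n),\qquad
 c_{n,k}=n^{n/2}\Big(\frac{n-k}{k}\Big)^{n/2-k}
\]
of \cite{Zhou}, set
\[
 \cL=\gamma_n(h_1+e-1),\qquad
 \cB=\Vol(\Sn^n)\Big[\sum_{2\le k<n/2}c_{n,k}h_k+\tfrac12n^{n/2}h_{n/2}\Big],
\]
where $h_{n/2}=0$ for odd $n$. Zhou's inequality \cite[Theorem~1.1]{Zhou} is
$E\ge\cL+\cB$ for minimal immersions, with $b_k(M;\Z_2)$ in place of $h_k$.

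\begin{theorem}\label{main1}
Let $i:M^n\to\R^{n+p}$ be a complete connected noncompact immersion with
$n\ge3$ and $E<\infty$. Then
\begin{equation}\label{eq:main1}
 \int_M\big(|\mathring A|+\kappa_n|H|\big)^n\dd\mu\ \ge\ \cL+\cB,
 \qquad \kappa_n=\frac{n-2}{\sqrt{n(n-1)}}.
\end{equation}
Equality holds if and only if $i$ is an embedding onto an affine $n$-plane or
onto an $n$-catenoid in an affine $(n+1)$-plane. The constant $\kappa_n$
cannot be decreased. For all integers $b\ge0$ and $e\ge2$, the infimum of the
left side over immersions with $b_1=b$ and $e$ ends is $\gamma_n(b+e-1)$.
\end{theorem}

For minimal immersions the right side can be increased.

\begin{theorem}\label{main2}
For each $n\ge4$ there is $\delta_n\in(0,1]$, depending only on $n$, with the
following property. If the immersion in Theorem~\ref{main1} is minimal and
$\cB>0$, then
\begin{equation}\label{eq:main2}
 \int_M|A|^n\dd\mu\ \ge\ \cL+\cB+\delta_n\,\cB\Big(\frac{\cB}{\cL+\cB}\Big)^{4/(n-3)}.
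\end{equation}
Consequently, for $0<\varepsilon\le1$,
\begin{equation}\label{eq:main2-linear}
 \int_M|A|^n\dd\mu\ \ge\ (1-\varepsilon)\cL+
 \Big(1+\frac{\delta_n}{16}\,\varepsilon^{4/(n+1)}\Big)\cB .
\end{equation}
Both inequalities remain true with Betti numbers in place of the $h_k$.
\end{theorem}

\begin{remark}
(1) Theorem~\ref{main1} adds to \cite{Zhou} even when $H=0$. It bounds the
number of generators of $\pi_1(M)$ by $E/\gamma_n+1-e$. It also settles the
equality case for every topology, whereas \cite[Theorem~1.2]{Zhou} covers
$E\le\gamma_n$.

(2) Taking $\varepsilon=1$ in \eqref{eq:main2-linear} answers Zhou's question
about the individual coefficients: for $2\le k\le n/2$, his coefficient of
$b_k$ is never the best constant $C$ in $E\ge Cb_k$. By \eqref{eq:main2}, all
these coefficients can be raised simultaneously, with $\gamma_n$ unchanged, on
any class where $b_1+e$ is bounded. We do not know whether this last
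restriction is needed, and we do not compute $\delta_n$.
\end{remark}

The proof also gives the best constant in Zhang's bound for the number of ends
\cite[Theorem~1.1]{Zhang}. When $E<\infty$, it removes the hypothesis on the
ends from \cite[Theorem~1.2]{Zhang}.

\begin{corollary}\label{cor:unweighted}
Under the hypotheses of Theorem~\ref{main1},
\begin{equation}\label{eq:unweighted}
 \int_M|A|^n\dd\mu\ge n^{n/2}\Vol(\Sn^n)
 \Big[e-1+\sum_{1\le k<n/2}h_k+\tfrac12h_{n/2}\Big],
\end{equation}
and the constant is attained by a hypersurface with two ends. The normalized
total absolute curvature of $i$ is at least $\sum_kb_k(M;\mathbb F)+e-2$.
\end{corollary}

Without minimality we have no pointwise control at infinity, so we work with
distance functions from remote points instead of height functions. Counting
their critical points first gives a volume bound. This bound implies that the
components of the preimage of a ball are relatively compact. A second count
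shows that no end is confined to a pointed convex cone, so that each end
carries a local minimum of a generic remote distance function. Letting the
center go to infinity yields the Morse inequalities behind \eqref{eq:main1}.
For Theorem~\ref{main2}, the point is that $c_{n,k}$ is attained only by shape
operators with two eigenvalues, of multiplicities $k$ and $n-k$. For
$2\le k\le n-2$ this is incompatible with the equations of Codazzi and Simons,
and we measure the incompatibility by a divergence inequality.

Section~\ref{sec:prelim} records the standard tools. The Morse inequalities
are established in Section~\ref{sec:morse}, and \eqref{eq:main1} in
Section~\ref{sec:algebra}. Section~\ref{sec:rigidity} contains the examples,
the equality case and the proof of Theorem~\ref{main2}.

\section{Preliminaries}\label{sec:prelim}
Put $N=n+p$. In Euclidean expressions $x$ stands for $i(x)$. Open Euclidean
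and intrinsic balls are denoted by $B(z,r)$ and $B^M(x,r)$, intrinsic distance
by $d$, and Euclidean differentiation by $D$. The shape operator $S_\xi$ is
given by $\ip{S_\xi X}{X'}=\ip{A(X,X')}{\xi}$, and $S_\alpha=S_{\nu_\alpha}$
in an orthonormal normal frame. Tensors carry the Hilbert--Schmidt norm
$|\cdot|$.

\subsection{Counting critical points}
Let $f$ be smooth on an open set $U\subset M$, and put $f_y=f-\ip{x}{y}$ for
$y\in\R^N$.

\begin{lemma}\label{lem:count}
For almost every $y$, the function $f_y$ is Morse. For every Borel set
$Z\subset U\times\R^N$,
\begin{multline*}
 \int_{\R^N}\#\{x:\nabla f_y(x)=0,\ (x,y)\in Z\}\dd y\\
 =\int_U\int_{\nabla f(x)+N_xM}\mathbf 1_Z(x,y)\,|\det\nabla^2f_y(x)|\dd y\dd\mu(x).
\end{multline*}
\end{lemma}
\begin{proof}
As in \cite{Brendle}, define $\Phi(x,\xi)=\nabla f(x)+\xi$ on the normal
bundle. A point $x$ is critical for $f_y$ exactly when $y=\Phi(x,\xi)$ for
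some $\xi$, and then $\nabla^2f_y=\nabla^2f-S_\xi$. In the splitting given by
the normal connection, $d\Phi$ is block triangular with diagonal blocks
$\nabla^2f-S_\xi$ and $I$. Apply Sard's theorem and the area formula.
\end{proof}

For $f=\frac12|x|^2+\varphi$, the function $f_y$ equals
$\frac12|x-y|^2+\varphi$ up to a constant. At a critical point,
\begin{equation}\label{eq:distance}
 y=x+\nabla\varphi+\xi,\qquad \xi=(y-x)^\perp,\qquad
 \nabla^2f_y=I+\nabla^2\varphi-S_\xi .
\end{equation}

Let $\Omega$ be a compact component of a regular sublevel set of a Morse
function, with $m_k$ critical points of index $k$. Then $\Omega$ has a
decomposition with $m_k$ handles of index $k$. Since $\Omega$ is connected,
all but one of the $0$-handles cancel against $1$-handles
\cite[\S\S3,\,8]{Milnor}. The resulting decomposition has
\begin{equation}\label{eq:handles}
 m_1-m_0+1\ge0\ \text{ handles of index }1,\qquad
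 m_k\ \text{ handles of index }k\ge2 .
\end{equation}

For a symmetric operator $T$, let $\Theta_k(T)=|\det T|$ if $T$ has exactly
$k$ negative eigenvalues, and $\Theta_k(T)=0$ otherwise. This is a continuous
function of $T$. The total curvature of index $k$ is
\[
 \tau_k=\frac1{\Vol(\Sn^{N-1})}\int_M\int_{S(N_xM)}\Theta_k(S_\nu)\dd\nu\dd\mu .
\]
Reversing $\nu$ gives $\tau_k=\tau_{n-k}$. The sum $\sum_k\tau_k$ is the
normalized total absolute curvature.

\subsection{Volume of intrinsic balls}
\begin{lemma}\label{lem:lower}
There is $c_0=c_0(n)>0$ such that on every complete immersed submanifold
\[
 r^{-n}\Vol B^M(x,r)+\int_{B^M(x,r)}|A|^n\dd\mu\ge c_0\qquad(x\in M,\ r>0).
\]
\end{lemma}
\begin{proof}
The Michael--Simon inequality \cite{MS} states that
$\|\phi\|_{n/(n-1)}\le C_n\int(|\nabla\phi|+|H||\phi|)$ for compactly
supported Lipschitz $\phi$. If the curvature integral is small, H\"older's
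inequality absorbs the $H$ term for $\phi$ supported in $B^M(x,r)$. Then
$V(t)=\Vol B^M(x,t)$ satisfies $V^{(n-1)/n}\le2C_nV'$ for almost every $t<r$.
Integration gives $V(r)\ge(r/(2nC_n))^n$.
\end{proof}

\subsection{Minimal immersions}
The following facts are used only in Section~\ref{sec:rigidity}. If $H=0$,
then $\nabla A$ is totally symmetric and trace free by the Codazzi equation.
Simons' identity \cite{Simons} reads $\Delta A=\mathcal R(A)$, where
\begin{equation}\label{eq:simons}
 \mathcal R(A)_\alpha=-\sum_\beta\ip{S_\alpha}{S_\beta}S_\beta
 -\sum_\beta[S_\beta,[S_\beta,S_\alpha]] .
\end{equation}
In particular $\mathcal R(A)=-|A|^2A$ when $A$ takes values in a line.

\begin{theorem}[Anderson \cite{Anderson}; see also {\cite[Theorem~3.2]{DZ}}]\label{thm:anderson}
Outside a compact set, a complete connected minimal immersion with $n\ge3$ and
$E<\infty$ consists of finitely many graphs over exteriors of balls in
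$n$-planes. On each graph, the slope and $|x||A|$ tend uniformly to zero at
infinity.
\end{theorem}

Cut these graphs at radius $R$, and apply interior elliptic estimates to the
rescaled graphs. This gives an exhaustion by compact smooth domains $M_R$ with
\begin{equation}\label{eq:decay}
 \Vol(\partial M_R)=O(R^{n-1}),\qquad
 \sup_{\partial M_R}|\nabla^jA|=o(R^{-1-j})\quad(j=0,1,2).
\end{equation}

\begin{theorem}[do Carmo--Dajczer {\cite[Theorem~4.2]{dCD}}]\label{thm:rotation}
Let $n\ge3$. Suppose a connected hypersurface of $\R^{n+1}$ has a principal
curvature $\lambda\ne0$ of multiplicity exactly $n-1$, and the remaining one
is a function of $\lambda$. Then it is contained in a rotation hypersurface.
\end{theorem}

\section{Morse theory at infinity}\label{sec:morse}
In this section $i$ is as in Theorem~\ref{main1}. It is not assumed to be
minimal or proper.

\subsection{Compactness of sublevel components}
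We begin with a volume bound, which comes from comparing minima with critical
points of index one. For other approaches to volume growth, see
\cite{Carron}.

\begin{lemma}\label{lem:volume}
Let $\varphi\ge0$ be smooth on an open set $U\subset M$. Assume that
$\{x\in U:\varphi\le10\}$ is compact and that
\[
 |\nabla\varphi|\le1,\qquad|\nabla^2\varphi|\le\tfrac14+|A| .
\]
If $W\subset U$ is open and connected, with $|x|\le1$ and $\varphi\le1$ on
$W$, then $\Vol W\le C_0(1+E)$, where $C_0=C_0(n,N)$.
\end{lemma}
\begin{proof}
For $|y|<3$ the function $\frac12|x-y|^2+\varphi$ is at most $9$ on $W$.
Suppose it is Morse, and choose a regular value in $(9,10)$. The corresponding
sublevel set is compact, and $|x-y|<5$ on it. Apply \eqref{eq:handles} to the
component containing $W$. We obtain
\begin{multline}\label{eq:minima}
 \#\{\text{critical points of index $0$ in }W\}\\
 \le1+\#\{\text{critical points of index $1$ with }|x-y|<5\}.
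\end{multline}
We integrate this over $|y|<3$, using Lemma~\ref{lem:count} and
\eqref{eq:distance}.

If $x\in W$, $|A(x)|\le\frac18$ and $|\xi|<1$, then $|y|<3$ and
$\nabla^2f_y\ge\frac12I$. Thus the integral of the left side is at least
$c\Vol(W\cap\{|A|\le\frac18\})$, with $c=c(n,N)>0$.

At a point counted on the right, $|\xi|<5$ and the Hessian has a negative
eigenvalue. Hence $1<\frac14+6|A|$, that is, $|A|>\frac18$. The eigenvalues of
the Hessian then have modulus at most $\frac54+6|A|\le16|A|$. So the integral
of the right side is at most $C(1+E)$. Finally,
$\Vol\{|A|>\frac18\}\le8^nE$.
\end{proof}

Let $\Gamma(x,r)$ be the component of $i^{-1}(B(x,r))$ that contains $x$.

\begin{proposition}\label{prop:compact}
There is $\Lambda=\Lambda(n,N,E)$ such that
$\Gamma(x,r)\subset B^M(x,\Lambda r)$ for all $x\in M$ and $r>0$. In
particular, every connected subset of $M$ with bounded image has compact
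closure.
\end{proposition}
\begin{proof}
Fix an even integer $\Lambda\ge2$ with
\begin{equation}\label{eq:Lambda}
 c_0\Lambda/2>2^nC_0(1+E)+E .
\end{equation}
Call $(x,r)$ \emph{good} if $\Gamma(x,r)\subset B^M(x,\Lambda r)$. We claim
that there is $L=L(n,N,\Lambda)$ such that
\begin{equation}\label{eq:claim}
 \text{if $(x,r/2)$ is good for all $x\in B^M(o,Lr)$, then $(o,r)$ is good.}
\end{equation}

By scaling and translating, take $r=\frac12$ and $i(o)=0$. Put $s=d(o,\cdot)$
and $U=B^M(o,L/2)$. We first construct a smooth substitute for $s$. For
$x\in U$ and $z\in B(x,\frac18)$, let $\sigma(x,z)\ge0$ be the infimum of $s$
over the component of $i^{-1}(B(z,\frac18))$ containing $x$. That component
lies in $\Gamma(x,\frac14)$, so
\begin{equation}\label{eq:sigma}
 s(x)-\Lambda/4\le\sigma(x,z)\le s(x).
\end{equation}
A compact path in $i^{-1}(B(z,\frac18))$ stays there when $z$ moves slightly.
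Hence $\sigma(x,\cdot)$ is upper semicontinuous, and so measurable. Fix a
smooth probability density $\eta$ supported in $B(0,\frac1{16})$, and set
\[
 \psi(x)=\int_{\R^N}\eta(x-z)\sigma(x,z)\dd z\qquad(x\in U).
\]
If $x'\in U\cap B^M(x,\frac1{32})$ and $|z-x|<\frac3{32}$, then
$\sigma(x',z)=\sigma(x,z)$, because $i$ maps the connected set
$B^M(x,\frac1{32})$ into $B(z,\frac18)$. Thus near $x$ we have
$\psi=\Psi\circ i$, where $\Psi(w)=\int\eta(w-z)\sigma(x,z)\dd z$ is smooth.
Subtracting the constant $s(x)$ and using \eqref{eq:sigma}, we find
$|D\Psi|+|D^2\Psi|\le C\Lambda$ at $x$, with $C=C(N)$. Therefore
\[
 s-\Lambda/4\le\psi\le s,\qquad|\nabla\psi|\le C\Lambda,\qquad
 |\nabla^2\psi|\le C\Lambda(1+|A|).
\]

Choose $\epsilon>0$ with $\epsilon\Lambda\le1$ and
$C\epsilon\Lambda\le\frac14$, and let $L/2>10/\epsilon+\Lambda$. The function
$\varphi=\epsilon\psi$ satisfies the hypotheses of Lemma~\ref{lem:volume},
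since $\{\varphi\le10\}$ is closed in the compact subset
$\{s\le10/\epsilon+\Lambda/4\}$ of $U$. Let $W$ be the component of
$\{s<\Lambda,\ |x|<1\}$ containing $o$. Then $\Vol W\le C_0(1+E)$.

Suppose $(o,\frac12)$ is not good. Some path from $o$ in $\{|x|<\frac12\}$
then reaches $\{s=\Lambda/2\}$; stop it at the first such time. Choose points
$x_j$ on it with $s(x_j)=j$ for $1\le j\le\Lambda/2$. The balls
$B^M(x_j,\frac12)$ are disjoint and lie in $W$. Summing
Lemma~\ref{lem:lower} over them contradicts \eqref{eq:Lambda}. (Topping
\cite{Topping} bounds diameters by a similar packing argument.) This proves
\eqref{eq:claim}.

Now suppose some $(o_0,r_0)$ is not good. By \eqref{eq:claim} there are pairs
$(o_j,2^{-j}r_0)$, none of them good, with $d(o_j,o_{j+1})<2^{-j}Lr_0$. By
completeness, $o_j$ converges. On a small neighborhood of the limit we have
$d(x,x')\le2|x-x'|$. For large $j$ and $r=2^{-j}r_0$, the connected set
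$\Gamma(o_j,r)$ therefore misses $\{d(o_j,\cdot)=2r\}$ and lies in
$B^M(o_j,2r)$. So $(o_j,r)$ is good, a contradiction.
\end{proof}

\subsection{Height functions on an end}
\begin{lemma}\label{lem:cone}
Let $K\subset M$ be compact, and let $V$ be a component of $M\setminus K$ with
noncompact closure. Then $\sup_V\ip{x}{a}=\infty$ for almost every $a\in\R^N$.
\end{lemma}
\begin{proof}
The vectors $a$ with finite supremum form a convex cone. If it has positive
measure, it has an interior point $a$. Testing with small perturbations of $a$
in the coordinate directions gives $\ip xa+c|x|\le C$ on $V$ for some $c>0$.
By Proposition~\ref{prop:compact}, $|x|$ is unbounded on $V$. After
multiplying $a$ by a positive number, the function $G(x)=|x|+\ip xa$ therefore
satisfies
\[
 \limsup_{x\in V,\ |x|\to\infty}G(x)/|x|=0 .
\]
Choose $x_j\in V$ realizing this upper limit, with $|x_j|\to\infty$, and put
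$U_j=\Gamma(x_j,|x_j|/2)$. The sets $\overline{U_j}$ are compact and connected,
and they leave every compact subset of $M$. Hence $\overline{U_j}\subset V$
for large $j$, and $\int_{U_j}|A|^n\to0$.

Dilate the immersion so that $|x_j|=1$. On $\overline{U_j}$ we now have
$\frac12\le|x|\le\frac32$ and $G\le o(1)$, while $G(x_j)=o(1)$. Let
$f=\frac16|x-x_j|^2-G$ and $|y|<\frac1{20}$. On $\partial U_j$ we have
$|x-x_j|=\frac12$, so
\[
 f_y-f_y(x_j)\ge\tfrac1{24}-\tfrac1{40}-o(1)>0
\]
for large $j$, uniformly in $y$. Thus $f_y$ has a minimum at some $x\in U_j$.

As a function on $\R^N$, $f_y$ has first and second derivatives at $x$ bounded
by a constant $C_1$ independent of $j$. Choose a unit vector $X\in T_xM$
orthogonal to the position vector. Then
\[
 0\le\nabla^2f_y(X,X)=\frac13-\frac1{|x|}+\ip{A(X,X)}{Df_y}
 \le-\frac13+C_1|A| .
\]
So $|A(x)|\ge1/(3C_1)$. At every point of $U_j$ where this inequality holds,
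$|\det\nabla^2f_y|\le C_1^n(1+|A|)^n\le C|A|^n$. Lemma~\ref{lem:count} gives
$\Vol B(0,\frac1{20})\le C\int_{U_j}|A|^n$, which is false for large $j$.
\end{proof}

\subsection{Counting critical points of remote distance functions}
\begin{proposition}\label{prop:morse}
We have $\tau_1\ge h_1+e-1$, and $\tau_k\ge h_k$ for $2\le k\le n$.
\end{proposition}
\begin{proof}
For $|a|<1$ and a positive integer $R$, let $m_k(a,R)$ be the number of
nondegenerate critical points of index $k$ of $\frac12|x-Ra|^2$ in
$\{|x-Ra|<3R\}$. Use Lemma~\ref{lem:count} and \eqref{eq:distance} with
$\varphi=0$ and $\xi=R\zeta$. This gives
\[
 \int_{|a|<1}m_k(a,R)\dd a
 =\int_M\int_{\substack{\zeta\in N_xM,\ |\zeta|<3\\|\zeta+x/R|<1}}
 \Theta_k(R^{-1}I-S_\zeta)\dd\zeta\dd\mu .
\]
For $k\ge1$ the integrand vanishes unless $R^{-1}<3|A|$, so it is at most
$(6|A|)^n$. Dominated convergence and polar coordinates yield
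\begin{equation}\label{eq:limit}
 \lim_{R\to\infty}\int_{|a|<1}m_k(a,R)\dd a
 =\int_M\int_{|\zeta|<1}\Theta_k(-S_\zeta)\dd\zeta\dd\mu
 =\tau_k\Vol B(0,1).
\end{equation}

Fix a nonempty compact set $K$, and distinct components $V_1,\dots,V_q$ of
$M\setminus K$ with noncompact closures. For almost every $a$, all the
functions $|x-Ra|^2$ are Morse, and Lemma~\ref{lem:cone} provides
$x_j\in V_j$ with $\ip{x_j}a>\max_K\ip xa$. Fix such an $a$, and a compact
connected set $K'$ containing $K$ and the $x_j$. For all large $R$,
\[
 K'\subset\{|x-Ra|<2R\},\qquad|x_j-Ra|<\min_K|x-Ra|\quad(1\le j\le q).
\]
Choose a regular radius $\rho\in(2R,3R)$, and let $\Omega$ be the component of
$\{|x-Ra|\le\rho\}$ containing $K'$. It is compact by
Proposition~\ref{prop:compact}. The minimum of $|x-Ra|$ on
$\Omega\cap\overline{V_j}$ is attained neither on $K$ nor on $\partial\Omega$.
It is therefore attained at a critical point of index zero in $V_j$. So
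$\Omega$ contains at least $q$ such points, and \eqref{eq:handles} gives
\[
 m_1(a,R)\ge h_1(K)+q-1,\qquad m_k(a,R)\ge h_k(K)\quad(k\ge2).
\]
By Fatou's lemma and \eqref{eq:limit}, the same bounds hold for $\tau_1$ and
$\tau_k$. Neither $h_k(K)$ nor the largest admissible $q$ decreases when $K$
grows. Let $K$ exhaust $M$.
\end{proof}

Since $\tau_k\le CE$, it follows that $e$ and all the $h_k$ are finite.

\section{Curvature inequalities and proof of the main inequality}\label{sec:algebra}
The first lemma extends Zhou's determinant inequality
\cite[Lemma~4.1]{Zhou} to operators with nonzero trace.

\begin{lemma}[Determinant with a trace term]\label{lem:det}
Every symmetric operator $T$ on $\R^n$ satisfies
\[
 \sum_{k=1}^{n-1}c_{n,k}\Theta_k(T)\le\big(|\mathring T|+\kappa_n|\tr T|\big)^n .
\]
If equality holds and $T\ne0$, then $T$ is trace free and has exactly two
distinct eigenvalues.
\end{lemma}
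\begin{proof}
The right side is positive for $T\ne0$. So we may assume that the eigenvalues
are $-x_1,\dots,-x_k,y_1,\dots,y_\ell$, with $x_i,y_j>0$, $k,\ell\ge1$ and
$k+\ell=n$. Let $T_0$ act as $-\ell$ on the negative subspace of $T$ and as
$k$ on the positive one. Then $\tr T_0=0$ and $|T_0|^2=nk\ell$. The
arithmetic--geometric mean inequality for the numbers $kx_i$ and $\ell y_j$
gives
\begin{align*}
 n\big(k^k\ell^\ell|\det T|\big)^{1/n}
 &\le k\sum x_i+\ell\sum y_j=\ip{\mathring T}{T_0}+(\ell-k)\tr T\\
 &\le\sqrt{nk\ell}\,\big(|\mathring T|+\kappa_n|\tr T|\big).
\end{align*}
The last step uses $|\ell-k|\le n-2$ and $k\ell\ge n-1$. Since
$n^nk^k\ell^\ell(nk\ell)^{-n/2}=c_{n,k}$, the inequality follows. Equality
forces all the $kx_i$ and $\ell y_j$ to agree, so that $T$ is a multiple of
$T_0$.
\end{proof}

We average over normal directions with a Gaussian weight, so that unused
directions have no effect. Let $\zeta$ be a standard Gaussian vector in
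$\R^p$. For $\phi$ positively homogeneous of degree $n$, put
\begin{equation}\label{eq:gauss}
 \Av\phi=\frac{\mathbb E\,\phi(\zeta)}{\mathbb E|\zeta_1|^n}
 =\frac{\Vol(\Sn^n)}{2\Vol(\Sn^{N-1})}\int_{\Sn^{p-1}}\phi\dd\nu .
\end{equation}
The second equality follows from polar coordinates and the beta integral
$\int_{\Sn^{p-1}}|t_1|^n=2\Vol(\Sn^{N-1})/\Vol(\Sn^n)$. The next lemma is
\cite[Lemma~4.3]{Zhou}, with a remainder added.

\begin{lemma}[Normal average]\label{lem:average}
Let $A\ne0$. Choose the normal frame so that the $S_\alpha$ are mutually
orthogonal and $|S_1|$ is largest, and put $w_\alpha=|S_\alpha|^2/|A|^2$. Then
$\Av|S_\zeta|^n\le|A|^n$, with equality only if $w_1=1$. If $w_1\ge\frac12$,
then
\[
 \Av|S_\zeta|^n\le\big(1-c(1-w_1)\big)|A|^n,\qquad c=c(n)>0 .
\]
\end{lemma}
\begin{proof}
We have $\Av|S_\zeta|^n=J(w)|A|^n$, where
$J(w)=\Av(\sum w_\alpha\zeta_\alpha^2)^{n/2}$. On the probability simplex, $J$
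is strictly convex and equals $1$ at the vertices $\mathbf e_\alpha$. This
proves the first assertion. The value of $J$ at the midpoint of an edge is
less than $1$ and depends only on $n$. For the second assertion, apply
convexity to
\[
 w=(2w_1-1)\mathbf e_1+\sum_{\beta\ge2}2w_\beta\,\frac{\mathbf e_1+\mathbf e_\beta}2 .\qedhere
\]
\end{proof}

For $1\le k\le n-1$ put $\rho_k(A)=c_{n,k}\Av\Theta_k(S_\zeta)$, and define
\[
 \cD(A)=\big(|\mathring A|+\kappa_n|H|\big)^n-\sum_{k=1}^{n-1}\rho_k(A),\qquad
 \cM(A)=\sum_{k=2}^{n-2}\rho_k(A).
\]
These functions are continuous and homogeneous of degree $n$. For
$1\le k\le n/2$, let $\cK_k$ be the set of forms $T\otimes\nu$, where
$|\nu|=1$ and $T$ is trace free with exactly two eigenvalues, of
multiplicities $k$ and $n-k$.

\begin{lemma}\label{lem:deficit}
We have $\cD\ge0$. If $\cD(A)=0$ and $A\ne0$, then $A\in\cK_k$ for some $k$.
\end{lemma}
\begin{proof}
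Apply Lemma~\ref{lem:det}, then Minkowski's inequality and
Lemma~\ref{lem:average} for $\mathring A$:
\[
 \sum_k\rho_k\le\Av\big(|\mathring S_\zeta|+\kappa_n|\ip H\zeta|\big)^n
 \le\big(|\mathring A|+\kappa_n|H|\big)^n .
\]
By continuity, equality in the first step forces equality in
Lemma~\ref{lem:det} for every $S_\zeta$. In particular $H=0$. Equality in the
second step then gives $w_1=1$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main1}]
By \eqref{eq:gauss}, $\int_M\rho_k=\frac12c_{n,k}\Vol(\Sn^n)\tau_k$. We have
$c_{n,k}=c_{n,n-k}$, $\tau_k=\tau_{n-k}$ and $c_{n,1}\Vol(\Sn^n)=\gamma_n$.
Proposition~\ref{prop:morse} therefore gives
\begin{equation}\label{eq:split}
 \int_M(\rho_1+\rho_{n-1})\dd\mu\ge\cL,\qquad\int_M\cM\dd\mu\ge\cB .
\end{equation}
Adding these, we obtain
\begin{equation}\label{eq:deficit}
 \int_M\big(|\mathring A|+\kappa_n|H|\big)^n\dd\mu\ge\cL+\cB+\int_M\cD\dd\mu ,
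\end{equation}
and the last term is nonnegative.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unweighted}]
The arithmetic--geometric mean inequality gives
$n^{n/2}|\det S_\zeta|\le|S_\zeta|^n$. By Lemma~\ref{lem:average} and
\eqref{eq:gauss}, $E\ge\frac12n^{n/2}\Vol(\Sn^n)\sum_k\tau_k$. Both
inequalities of the corollary now follow from Proposition~\ref{prop:morse},
using $\tau_k=\tau_{n-k}$ and $b_0=1$. The hypersurface $\Sigma_1$ constructed
next gives equality in \eqref{eq:unweighted}.
\end{proof}

\section{Sharpness and rigidity}\label{sec:rigidity}

\subsection{Rotational models}
For $0<m\le n-1$, solve
\[
 r''=mr^{-2m-1},\quad r(0)=1,\quad r'(0)=0,\qquad z'=r^{-m},\quad z(0)=0 .
\]
Then $(r')^2+(z')^2=1$. So $(s,\theta)\mapsto(r(s)\theta,z(s))$ is a complete
hypersurface $\Sigma_m\subset\R^{n+1}\subset\R^{n+p}$ with two ends. With
respect to the normal $(-z'\theta,r')$, its principal curvatures are
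$\lambda=r^{-m-1}$, of multiplicity $n-1$, and $-m\lambda$. The catenoid is
$\Sigma_{n-1}$.

As $r'$ increases strictly from $-1$ to $1$, the Gauss map is a diffeomorphism
onto $\Sn^n$ minus two points. Hence
$\int_{\Sigma_m}m\lambda^n\dd\mu=\Vol(\Sn^n)$. In particular $\Sigma_1$ has
$E=n^{n/2}\Vol(\Sn^n)$. For any $\kappa\ge0$,
\[
 \int_{\Sigma_m}\big(|\mathring A|+\kappa|H|\big)^n\dd\mu
 =\frac{\Vol(\Sn^n)}m\Big(\sqrt{\tfrac{n-1}n}\,(m+1)+\kappa(n-1-m)\Big)^n .
\]
At $m=n-1$ this equals $\gamma_n$, and its logarithmic derivative in $m$ is
$\sqrt{n/(n-1)}\,(\kappa_n-\kappa)$. If $\kappa<\kappa_n$, the integral is
thus less than $\gamma_n$ for $m$ slightly below $n-1$. So $\kappa_n$ cannot
be decreased.

The two halves of the catenoid are graphs $\pm(z_\infty-w(r))$, where
$z_\infty<\infty$ and $w^{(j)}(r)=O(r^{2-n-j})$ for $j=0,1,2$. Cut $w$ off
between radii $R$ and $2R$. This produces a neck that is exactly planar
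outside a compact set, and it changes the left side of \eqref{eq:main1} by
$O(R^{n-n^2})$. Take $e\ge2$ parallel hyperplanes of $\R^{n+1}$ at spacing
$2z_\infty$. Join consecutive ones by a total of $b+e-1$ such necks, placed
over disjoint discs, with at least one neck for each consecutive pair. The
result is connected, has $e$ ends, and has free fundamental group of rank $b$.
Its curvature integral tends to $\gamma_n(b+e-1)$ as $R\to\infty$. This proves
the last assertion of Theorem~\ref{main1}.

\subsection{The Codazzi equation and the equality case}
Let $F$ be a smooth function of trace-free forms $A$, invariant under
$O(n)\times O(p)$. For a totally symmetric trace-free $3$-tensor $Y$ with
values in $\R^p$, write $Y_l=Y(e_l,\cdot,\cdot)$ and
$D^2F[Y]=\sum_lD^2F(Y_l,Y_l)$. On a minimal submanifold, \eqref{eq:simons}
gives
\begin{equation}\label{eq:chain}
 \Delta F(A)=D^2F[\nabla A]+DF(\mathcal R(A)).
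\end{equation}
Put $Q=\sum_\alpha S_\alpha^2$ and, for $A\ne0$,
\[
 P(A)=|A|^{-4}\sum_{\alpha,\beta}|S_\alpha\wedge S_\beta|^2
 +|A|^{-6}\sum_\alpha|\mathring Q\wedge S_\alpha|^2 .
\]
Here $\wedge$ is the exterior product on the Euclidean space of symmetric
operators. The next lemma is an infinitesimal form of a classical argument
about multiple principal curvatures; compare Otsuki \cite{Otsuki} and
\cite[Proposition~5.1]{Zhou}.

\begin{lemma}\label{lem:codazzi}
At $A=T\otimes\nu_1\in\cK_k$ we have $P=0$, $DP=0$ and $D^2P\ge0$. If
$D^2P[Y]=0$, then $Y$ takes values in $\R\nu_1$. If also $k\ge2$, then $Y=0$.
\end{lemma}
\begin{proof}
Let $\lambda\ne\lambda'$ be the eigenvalues of $T$; both are nonzero. Then
$\mathring Q=(\lambda+\lambda')T$, so every exterior product in $P$ vanishes
at $A$. This proves the first assertion. It also shows that $D^2P[Y]=0$ forces
the derivative of each product in each direction $Y_l$ to vanish.

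Work in an eigenbasis of $T$. For $\beta\ge2$, differentiating
$S_1\wedge S_\beta$ gives $Y^\beta_{lij}=t_lT_{ij}$ for some numbers $t_l$.
For $i\ne l$, symmetry gives $t_lT_{ii}=t_iT_{li}=0$. So $Y^\beta=0$.

Put $\dot T=Y_l^1$. Differentiating $\mathring Q\wedge S_1$ gives
\[
 T\dot T+\dot TT-(\lambda+\lambda')\dot T\in\operatorname{span}\{I,T\}.
\]
The two diagonal blocks of the left side are $\pm(\lambda-\lambda')$ times
those of $\dot T$. Hence the diagonal blocks of $\dot T$ are scalar, say
$a_lI$ and $a'_lI$, with $ka_l+(n-k)a_l'=0$. Suppose $k\ge2$, so that both
blocks have size at least two. Choose $i\ne l$ in the same block as $l$. Then
$Y^1_{lii}=Y^1_{ili}=0$. So one of $a_l,a_l'$ vanishes, and therefore both do.
Among any three indices, two lie in the same block. Thus $Y^1=0$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{main1}]
For the plane and the catenoid, the left side of \eqref{eq:main1} equals
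$\gamma_n(e-1)$, so equality holds. Conversely, assume equality. By
\eqref{eq:deficit}, $\cD\equiv0$, so $i$ is minimal by
Lemma~\ref{lem:deficit}. If $A\equiv0$, then $i$ is an isometry onto a plane.

Otherwise $A\in\cK_k$, for a fixed $k$, on a small connected open set $U$.
There $P(A)\equiv0$, so $D^2P[\nabla A]=0$ by \eqref{eq:chain}. If $k\ge2$,
Lemma~\ref{lem:codazzi} gives $\nabla A=0$ on $U$. This contradicts
$\Delta A=-|A|^2A\ne0$. Hence $k=1$.

Write $A=T\otimes\nu$ on $U$, with $\nu$ a smooth unit normal. By
Lemma~\ref{lem:codazzi}, $\nabla A$ takes values in $\R\nu$, so
$\nabla^\perp\nu=0$. The Gauss and Weingarten formulas then show that
$T_xM\oplus\R\nu$ is constant on $U$. Thus $i(U)$ lies in an affine
$(n+1)$-plane, where it is rotational by Theorem~\ref{thm:rotation}.
Minimality gives $(r^{n-1}z')'=0$ along its meridian, and $A\ne0$. So $i(U)$
lies in a catenoid $\Sigma$.

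Minimal immersions are real analytic, and $\Sigma$ is a closed analytic
submanifold. The interior of $i^{-1}(\Sigma)$ is therefore closed, and so it
is all of $M$. Now $i:M\to\Sigma$ is a local isometry from a complete manifold
to a simply connected one. Hence it is an isometry.
\end{proof}

\subsection{Intermediate indices and the proof of Theorem \ref{main2}}
From now on $i$ is minimal and $n\ge4$. Positive constants $c,C$ depend only
on $n$.

\begin{lemma}[A divergence inequality]\label{lem:divergence}
There is $\eta=\eta(n)>0$ such that, with $Z=\{\cD(A)>\eta|A|^n\}\subset M$,
\[
 \int_M\cM\dd\mu\le C\int_M\cD\dd\mu+C\int_Z|A|^{n-4}|\nabla A|^2\dd\mu .
\]
\end{lemma}
\begin{proof}
On $\cK_k$ the ratio $|Q|^2/|A|^4$ equals $\frac n{k(n-k)}-\frac3n$, which is
strictly decreasing for $1\le k\le n/2$. Choose a smooth function $\chi$ of
this ratio that vanishes near $\cK_1$ and equals $1$ near
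$\cK'=\bigcup_{2\le k\le n/2}\cK_k$. Set
\[
 F(A)=\chi\,|A|^{n-2}\big(tP(A)-1\big),\qquad F(0)=0,
\]
where $t=t(n)$ is fixed below. We claim that for $A\ne0$ and all totally
symmetric trace-free $Y$,
\begin{equation}\label{eq:pointwise}
 \cM\le D^2F[Y]+DF(\mathcal R(A))+C\cD
 +C\,\mathbf 1_{\{\cD>\eta|A|^n\}}|A|^{n-4}|Y|^2 .
\end{equation}
The values of $A$ and $Y$ span a space of dimension at most $n^2+n^3$. No term
of \eqref{eq:pointwise} changes when unused normal directions are added or
removed. We may thus take $p=n^2+n^3$. Scaling $(A,Y)$ to $(sA,s^2Y)$, we may
also take $A$ in the compact sphere $\{|A|=1\}$. There are three regions.

\emph{Near $\cK'$.} By Lemma~\ref{lem:codazzi} and compactness,
$D^2P[Y]\ge c|Y|^2$ on $\cK'$. Since $P$ and $DP$ vanish there,
$D^2F[Y]\ge(tc-C)|Y|^2$. Fix $t$ so that $tc-C\ge1$. On $\cK'$ we also have
$\mathcal R(A)=-A$ and $F=-1$, so $DF(\mathcal R(A))=n-2\ge2$ by homogeneity.
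Hence, on an open neighborhood of $\cK'$,
\[
 D^2F[Y]+DF(\mathcal R(A))\ge1\ge\cM\qquad\text{for all }Y .
\]

\emph{Near $\cK_1$.} Use the frame of Lemma~\ref{lem:average}. On a small open
neighborhood of $\cK_1$ we have $F\equiv0$ and $w_1\ge\frac12$. There $S_1$
has index $1$ or $n-1$, and its eigenvalues have modulus at least $1/n$. Write
$S_\zeta=\zeta_1S_1+S'_\zeta$. If $|\zeta_1|>n|S_\zeta'|$, then $S_\zeta$ also
has index $1$ or $n-1$, and it does not contribute to $\cM$. Otherwise
$|S_\zeta|\le(n+1)|S'_\zeta|$. Lemmas~\ref{lem:average} and~\ref{lem:det} give
\[
 \cM\le C\,\Av|S_\zeta'|^n\le C(1-w_1)^{n/2}
 \le C\big(1-\Av|S_\zeta|^n\big)\le C\cD .
\]

\emph{Elsewhere.} The rest of the sphere is compact, and $\cD$ is positive on
it by Lemma~\ref{lem:deficit}. Let $2\eta$ be its minimum there. Since
$\cM-D^2F[Y]-DF(\mathcal R(A))\le C(1+|Y|^2)$, the claim follows.

Take $Y=\nabla A$. By \eqref{eq:chain}, the first two terms on the right of
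\eqref{eq:pointwise} add up to $\Delta F(A)$. The function $F$ is smooth away
from $0$ and homogeneous of degree $n-2\ge2$, so $F(A)$ is locally $C^{1,1}$
on $M$. Its gradient vanishes on $\{A=0\}$, so its Laplacian vanishes almost
everywhere on that set. Moreover $|\nabla F(A)|\le C|A|^{n-3}|\nabla A|$. By
\eqref{eq:decay} and the divergence theorem, $\int_{M_R}\Delta F(A)\to0$.
Integrate \eqref{eq:pointwise} over $M_R$ and let $R\to\infty$.
\end{proof}

It remains to show that $\nabla A$ cannot concentrate on $Z$. As in
Schoen--Simon--Yau \cite{SSY}, we combine Simons' identity with a refined Kato
inequality, here for both $A$ and $\nabla A$.

\begin{lemma}[Higher integrability]\label{lem:higher}
Put $u=|A|$ and $v=(|\nabla A|^2+|A|^4)^{1/2}$. Then
\[
 \int_{\{u>0\}}\frac{v^{(n+1)/2}}u\dd\mu\le CE .
\]
\end{lemma}
\begin{proof}
There is $\theta=\theta(n)<1$ such that
\begin{equation}\label{eq:kato}
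 |Y(X,\cdot,\dots,\cdot)|\le\theta|Y|
\end{equation}
for every unit vector $X$ and every totally symmetric trace-free tensor $Y$ of
order $3$ or $4$. Indeed, for scalar-valued $Y$, equality with $\theta=1$
would by symmetry make $Y$ a multiple of $X\otimes\dots\otimes X$, and the
trace condition would give $Y=0$. Compactness yields $\theta<1$. For
vector-valued $Y$, sum the squares over the components.

Inequality \eqref{eq:kato} applies to $\nabla A$. The tangent and normal
curvatures are quadratic in $A$. By the Ricci identity, $\nabla^2A$ therefore
differs from a totally symmetric trace-free tensor by at most $Cu^3$. Together
with \eqref{eq:simons} and its derivative, this gives
\[
 |\nabla_X\nabla A|\le\theta|\nabla^2A|+Cu^3,\qquad
 |\Delta A|\le Cu^3,\qquad|\Delta\nabla A|\le Cu^2|\nabla A| .
\]

For $\epsilon>0$ put $u_\epsilon=(u^2+\epsilon)^{1/2}$ and
$v_\epsilon=(v^2+\epsilon)^{1/2}$. Note that $u^2\le v\le v_\epsilon$, and
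that
\begin{equation}\label{eq:gradients}
 |\nabla u_\epsilon|\le\theta|\nabla A|,\qquad
 |\nabla v_\epsilon|\le\theta|\nabla^2A|+Cu^3 .
\end{equation}
We also have $\frac12\Delta u^2\ge|\nabla A|^2-Cu^4$ and
$\frac12\Delta v^2\ge|\nabla^2A|^2-Cu^2v^2$. Subtract the squared gradients
and use \eqref{eq:gradients}. Since $\theta<1$, we get
\[
 \Delta u_\epsilon\ge c\,\frac{v^2}{u_\epsilon}-Cu^3,\qquad
 v_\epsilon\Delta v_\epsilon\ge c|\nabla v_\epsilon|^2-Cv_\epsilon^3 .
\]
As $(n-2)/2\ge1$, it follows that
\begin{align*}
 \operatorname{div}\big(v_\epsilon^{(n-3)/2}\nabla u_\epsilon\big)
 &\ge c\,\frac{v^{(n+1)/2}}{u_\epsilon}
 -Cv_\epsilon^{(n-3)/2}|\nabla v_\epsilon|-Cv_\epsilon^{n/2},\\
 \Delta v_\epsilon^{(n-2)/2}
 &\ge c\,v_\epsilon^{(n-6)/2}|\nabla v_\epsilon|^2-Cv_\epsilon^{n/2}.
\end{align*}
The quantity $v_\epsilon^{(n-3)/2}|\nabla v_\epsilon|$ is the geometric mean
of $v_\epsilon^{(n-6)/2}|\nabla v_\epsilon|^2$ and $v_\epsilon^{n/2}$. So the
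field
$X_\epsilon=v_\epsilon^{(n-3)/2}\nabla u_\epsilon+\nabla v_\epsilon^{(n-2)/2}$
satisfies
\begin{gather*}
 \operatorname{div}X_\epsilon\ge c\,\frac{v^{(n+1)/2}}{u_\epsilon}-Cv_\epsilon^{n/2},\\
 |X_\epsilon|\le v_\epsilon^{(n-1)/2}+Cv_\epsilon^{(n-4)/2}\big(|\nabla^2A|+u^3\big).
\end{gather*}
Integrate over $M_R$ and let $\epsilon\to0$. By monotone convergence and
\eqref{eq:decay},
\[
 I_R:=\int_{M_R\cap\{u>0\}}\frac{v^{(n+1)/2}}u\dd\mu
 \le C\int_{M_R}v^{n/2}\dd\mu+o(1)\qquad(R\to\infty).
\]
In particular $I_R$ is finite. Since $v=0$ almost everywhere on $\{u=0\}$,
H\"older's inequality gives
$\int_{M_R}v^{n/2}\le I_R^{n/(n+1)}E^{1/(n+1)}$. By Young's inequality,
$I_R\le CE+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Put $X=E-\cL-\cB$. By \eqref{eq:deficit}, $\int_M\cD\le X\le E$, and so
$\int_Zu^n\le X/\eta$. On $Z$ we have $u>0$ and
\[
 u^{n-4}v^2=\Big(\frac{v^{(n+1)/2}}u\Big)^{4/(n+1)}(u^n)^{(n-3)/(n+1)} .
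\]
Combine \eqref{eq:split}, Lemma~\ref{lem:divergence}, H\"older's inequality
and Lemma~\ref{lem:higher}:
\[
 \cB\le CX+CE^{4/(n+1)}X^{(n-3)/(n+1)}\le CE^{4/(n+1)}X^{(n-3)/(n+1)} .
\]
Thus $X\ge c\,\cB(\cB/E)^{4/(n-3)}$. This proves \eqref{eq:main2} when
$E\le2(\cL+\cB)$. Otherwise $X\ge\cB$, and \eqref{eq:main2} holds because
$\delta_n\le1$. The numbers $\cL$ and $\cB$ entered only through
\eqref{eq:split}, so the proof also applies with Betti numbers in place of
the $h_k$.

Finally, put $t_0=\varepsilon^{-(n-3)/(n+1)}\ge1$. If $\cL\ge t_0\cB$, then
$\varepsilon\cL\ge\varepsilon^{4/(n+1)}\cB$. If $\cL\le t_0\cB$, then
\[
 \Big(\frac{\cB}{\cL+\cB}\Big)^{4/(n-3)}\ge(2t_0)^{-4/(n-3)}
 \ge\frac{\varepsilon^{4/(n+1)}}{16}.
\]
In both cases \eqref{eq:main2-linear} follows from \eqref{eq:main2}.
\end{proof}

\section*{Disclosure on AI assistance}
This paper, including its proofs, was written by an AI system.

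\end{document}
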